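# The Noise Exponent of the Minimum Mean-Square Error for Locating Randomly Placed Point Sources

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine how fast the optimal average localization error decays with the noise when point sources are placed at random, with no separation condition and in a number proportional to the number of samples. For a Poisson process of $\rho$ sources per sample with random coefficients in $\mathbb R^m$, the minimum mean-square error is $\sigma^{\alpha+o(1)}$, uniformly in the number of samples. The exponent is explicit. With $\rho_c=m/(m+1)$ and $\rho<\rho_c$, it is $\alpha=\rho_ca$, where $\frac2\pi\int_0^\infty e^{as}\operatorname{sech}s\,ds=\rho_c/\rho$. For complex coefficients it decreases continuously from $2/3$ to $0$ as the density increases from $0$ to $2/3$. We also determine the error distribution at every polynomial scale: the least probability of an error above $\sigma^\gamma$ is $\sigma^{(1-\gamma)\alpha+o(1)}$. A smoothed and regularized Capon estimator attains these exponents without knowing the source count, the density or the coefficient law. The proofs rest on an isotropy theorem for random matrix Blaschke products, a sharp inequality for logarithmic potentials, and a lower bound for all estimators in terms of regularized Fisher information.

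## I. Introduction

Line spectral estimation, array processing and single-molecule imaging all require locating many point sources from band-limited data. In each of them the sources may fall arbitrarily close together. Sharp accuracy results usually assume a minimum separation [2], [3] or a bound on the size of the clusters [4]–[7]. Wen, Lu, Jiang and Chui [1] recently found the order of the minimum mean-square error (MMSE) for one cluster of known size, center and scale. They left nested clusters and efficient estimators open. A random population of sources has clusters of every size at every scale. We ask two questions about such a population.

- *The risk of a random population.* Suppose that we observe
$$Y(i)=\sum_jc_j\psi_n(i-t_j)+\sigma W(i),\qquad 0\le i<n,\tag{1}$$
where $\psi_n$ is the ideal low-pass response and $W$ is Gaussian noise. The locations $t_j$ form a Poisson process with $\rho$ sources per sample, and the coefficients $c_j$ are independent. How does the MMSE of one location depend on $\sigma$ and $\rho$?
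- *An explicit optimal estimator.* The posterior mean averages over configurations of about $\rho n$ sources. Can a simple method reach the same rate without knowing the prior?

For well-separated sources the MMSE has order $\sigma^2$. For random sources two obstacles appear.

- *Clusters of unbounded size.* The configurations that dominate the risk involve about $\log(1/\sigma)$ sources. Estimates for a fixed cluster have constants that grow at least exponentially with its size, so they lose a power of $\sigma$. The least favorable arrangement must also be found among all spatial profiles.
- *Phases and nonlinearity.* Moving a source changes the signal only in the direction of its coefficient. The combined effect of many such directions must be controlled outside events of very small probability. Moreover, a nearly singular Jacobian does not by itself force every estimator to fail [1, Example 1].

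**Main contributions.** This paper answers both questions at the level of exponents.

1. We prove that the MMSE is $\sigma^{\alpha+o(1)}$ and give $\alpha$ explicitly for every density (Theorem 1). The result covers real coefficients, complex coefficients with random phases, and several snapshots.
2. We find the optimal error probability at every scale $\sigma^\gamma$ (Theorem 2). Below the critical density, the optimal error is typically at most $\sigma^{1-o(1)}$, and rare regions produce the whole mean-square rate.
3. We show that a Capon estimator attains both results. It needs one matrix inversion and a level set of one trigonometric polynomial.
4. We prove two tools that do not depend on the source model. Lemma 1 shows that random directional constraints divide their effect equally among the $m$ channels. Lemma 3 converts regularized Fisher information into a lower bound for every estimator.

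**Organization.** Section II gives the model. Section III states the results, and Section IV reviews related works. Section V derives the theorems from the key lemmas, and Section VI lists open problems. The appendices contain the three longer proofs.

**Notation.** Put $L=\log(1/\sigma)$. All limits are taken as $\sigma\to0$, uniformly over odd $n\ge L^3$. Constants $C,c$ may depend on the fixed parameters of a statement, but not on $\sigma$ or $n$. We write $x\lesssim y$ when $x\le L^Cy$ for all small $\sigma$. Matrix norms are operator norms.

| Symbol | Meaning |
|---|---|
| $\Pi=\{t_j\}$, $c_j\in\mathbb R^m$ | source locations, coefficients |
| $\rho$, $\rho_c=m/(m+1)$ | source density, critical density |
| $\mathcal P_M$, $P_M$ | trigonometric polynomials of degree at most $M$, projection onto them |
| $\tau$, $\Delta$ | first location, capped distance to the nearest source |
| $\Lambda$, $\alpha$ | the function (2), the exponent (3) |
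| $\mathsf M$, $\widehat S_\theta$ | Capon function, its sublevel set |

## II. Problem Formulation

### A. Observation Model

Let $n=2N+1$ and $\mathbb T=\mathbb R/n\mathbb Z$, so that the unit of length is one Rayleigh length. In (1),
$$\psi_n(t)=\frac{\sin\pi t}{n\sin(\pi t/n)},$$
and the $W(i)$ are independent $N(0,I_m)$ vectors.

Let $\mathcal P_M$ be the span of $e^{2\pi ikt/n}$, $|k|\le M$, and let $P_M$ be the orthogonal projection onto it in $L^2(\mathbb T,dt)$. We identify the samples with their interpolant in $\mathcal P_N^m$. This identification is an isometry, and it gives
$$Y=P_N\mu+\sigma W,\qquad \mu=\sum_jc_j\delta_{t_j}.$$
The process $W$ is stationary on $\mathbb T$, and $W(t)\sim N(0,I_m)$ for each $t$.

### B. Prior and Bayes Risk

**Assumption 1 (Random sources).** The locations form a Poisson process $\Pi$ of intensity $\rho>0$ on $\mathbb T$. The coefficients are independent of each other, of $\Pi$ and of $W$. They have a common density $p$ of bounded variation on $\mathbb R^m$, with $p(c)\le C_pe^{-|c|/C_p}$.

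*Remark 1 (Scope of Assumption 1).* The case $m=1$ covers signed or positive real coefficients. The case $m=2$ covers complex coefficients. Examples are Gaussian coefficients, and uniform phases with moduli uniform on an interval. The case $m=2M$ covers $M$ complex snapshots.

**Definition 1 (Bayes localization risk).** Let $\tau$ be the smallest source location in $[0,n)$, with $\tau=n$ if there is none. Let $\Delta=\min\{1,\operatorname{dist}(0,\Pi)\}$. For $X\in\{\tau,\Delta\}$ put
$$R_X(\sigma)=\inf_{\widehat X}\mathbb E|\widehat X-X|^2,\qquad P_X(\sigma,\lambda)=\inf_{\widehat X}\mathbb P\{|\widehat X-X|>\lambda\}.$$
The infima run over all measurable functions of $Y$.

The target $\tau$ is an ordered location, as in [1]. It jumps when a source crosses the origin, whereas $\Delta$ is a Lipschitz function of the source set. The two targets will have the same exponents.

### C. The Exponent

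For $0\le a<1$ define
$$\Lambda(a)=\frac2\pi\int_0^\infty\frac{e^{as}}{\cosh s}\,ds=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1-a}.\tag{2}$$
This function increases continuously from $1$ to $\infty$. Put $\rho_c=m/(m+1)$ and
$$\alpha=\begin{cases}\rho_c\,\Lambda^{-1}(\rho_c/\rho),&\rho<\rho_c,\\ 0,&\rho\ge\rho_c.\end{cases}\tag{3}$$

## III. Main Results

### A. The Minimum Mean-Square Error

Split the band as $N_1=\lfloor\rho_cN\rfloor$ and $N_2=N-N_1$. For $f\in\mathcal P_{N_1}$ and $x\in\mathbb T$ put
$$Q(f)=\|f\|^2+\sigma^{-2}\|P_{N_2}(fY)\|^2,\qquad \mathsf M(x)=\max_{f\ne0}\frac{|f(x)|}{\sqrt{Q(f)}}.\tag{4}$$
In Fourier coordinates, $f\mapsto P_{N_2}(fY)$ is a stack $\mathsf T$ of $m$ Toeplitz matrices formed from the data. Hence
$$\mathsf M(x)^2=v(x)^*(I+\sigma^{-2}\mathsf T^*\mathsf T)^{-1}v(x),\qquad v(x)=n^{-1/2}(e^{-2\pi ikx/n})_{|k|\le N_1}.$$
Thus $\mathsf M^{-2}$ is Capon's spectrum [8] with diagonal loading and spatial smoothing. For $m=2$ the smoothing is the forward–backward one [9], with subarrays covering two thirds of the aperture.

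For a threshold $\theta$ define
$$\widehat S_\theta=\{x:\mathsf M(x)\le\theta\},\qquad \widehat\tau=\min\big((\widehat S_\theta\cap[0,L^2])\cup\{L^2\}\big),\qquad \widehat\Delta=\min\{1,\operatorname{dist}(0,\widehat S_\theta)\}.\tag{5}$$
These estimators use neither $\rho$ nor $p$.

**Theorem 1 (Noise exponent of the MMSE).** *Under Assumption 1, for $X\in\{\tau,\Delta\}$,*
$$R_X(\sigma)=\sigma^{\alpha+o(1)}$$
*as $\sigma\to0$, uniformly over odd $n\ge L^3$. The estimators (5) with $\theta=\sigma^{\rho_c}$ attain this rate.*

**Theorem 2 (Error probability at every scale).** *In the same setting, for each fixed $0<\gamma<1$,*
$$P_X(\sigma,\sigma^\gamma)=\sigma^{(1-\gamma)\alpha+o(1)}.$$
*The estimators (5) with $\theta=\sigma^{\rho_c+\gamma(1-\rho_c)}$ attain this rate.*

*Proof.* See Section V-C and Appendices A–C. ∎

### B. Implications

- *A continuous density law.* From (2), $\alpha=\rho_c-4\rho/\pi+O(\rho^2)$ at low density. Just below $\rho_c$, $\alpha\sim\pi(\rho_c-\rho)/(4\mathsf G)$, where $\mathsf G$ is Catalan's constant. For complex coefficients, $\alpha=1/2$, $1/3$ and $1/6$ at $\rho\approx0.142$, $0.302$ and $0.478$.
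- *The classical cubic rate fails in mean square.* For $m=2$, the Fourier transform of (1) is
$$y_k=\sum_jc_je^{-2\pi ikf_j}+\mathcal{CN}(0,2n\sigma^2),\qquad |k|\le N,\quad f_j=t_j/n.$$
Fix the noise variance per sample and let $n\to\infty$. By Theorem 1, the MMSE of the smallest frequency is $n^{-2-\alpha/2+o(1)}$. For an isolated sinusoid it has order $n^{-3}$. If $\rho<2/3$, Theorem 2 shows that the typical error is nevertheless at most $n^{-3/2+o(1)}$.
- *Where the errors occur.* The lower bound comes from a window whose length is proportional to $L$. After rescaling the window to $[-1,1]$, the source density in it is
$$\rho\left(\frac{1+\sqrt{1-x^2}}{|x|}\right)^{\alpha/\rho_c}.$$
The upper bound shows that no other arrangement of locations or phases gives a smaller exponent.

The exponent does not depend on the shape of the response within the band.

**Corollary 1 (Other responses).** *Let $\Phi:[-\frac12,\frac12]\to[0,1]$ be known, even, continuous and positive in the interior. Multiply the $k$th Fourier coefficient of the noiseless signal by $\Phi(k/n)$. Then $R_X$ and $P_X$ keep the exponents of Theorems 1 and 2.*

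The proof is at the end of Section V. The triangular transfer function of incoherent imaging is an example.

### C. Comparisons With Prior Works

- For one cluster of $K$ complex sources at scale $\varepsilon$ with uniform phases, [1, Theorem 1] gives the risk order $\min\{\varepsilon^2,\sigma^2\varepsilon^{3-3K}\}$ when $K$ is odd. A formal integration against the Poisson weight $\varepsilon^{K-2}d\varepsilon$ gives $\sigma^{2(K+1)/(3K-1)}$. These exponents exceed $2/3$ and tend to it. Theorem 1 shows that the true exponent is strictly below $2/3$ at every positive density.
- The worst-case bounds of [4]–[7] have exponents set by a prescribed cluster size or Rayleigh index. The recent ESPRIT analysis [7] attains the optimal order for separated clumps of bounded size. A long Poisson sample has no such bound on its clumps.
- The number $\rho_c$ is the ratio of $m$ measurements per sample to $m+1$ unknowns per source. Its role in noiseless identifiability is classical [9], [10]. What is new here is the optimal rate in noise at each density.

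## IV. Related Works

Poisson streams of Diracs are a motivating example of signals with a finite rate of innovation [11]. For discrete sparse signals and random dense measurement matrices, the small-noise MMSE has order $\sigma^2$ when the measurement rate exceeds the MMSE dimension of the signal [12]. Low-pass measurements behave differently because they are local, so the signal in a crowded region cannot be resolved with measurements from elsewhere. This mechanism resembles Lifshitz tails in disordered media [13].

Random Vandermonde matrices describe the linear problem with known locations. Their moments and extreme singular values are studied in [14], [15]. Logarithmic potentials give exponential conditioning rates for deterministic nodes [16]. Our problem is nonlinear, and its Jacobian also depends on the random coefficients.

Several of our methods have classical origins. The matrix products in Lemma 1 are Potapov's [17], and the construction of polynomials from extremal measures follows weighted potential theory [18]. Lemma 2 uses the harmonic-majorant method behind the sharp conjugate-function inequalities of Davis [19] and Baernstein [20]. Lemma 3 is a relative of the weighted van Trees inequalities [21], [22]. Weighting by the inverse Fisher matrix appears in [23]. Our additional step is to regularize that matrix and bound its variation by its algebraic degree.

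## V. Analysis

Both bounds start from the same statement about random coefficients:
$$\begin{aligned}\text{Lemma 1}+\text{Lemma 2}&\ \Longrightarrow\ \text{annihilating filters}\ \Longrightarrow\ \text{upper bounds},\\ \text{Lemma 1}+\text{Lemma 3}&\ \Longrightarrow\ \text{unresolved windows}\ \Longrightarrow\ \text{lower bounds}.\end{aligned}$$

We use two standard identities for a Poisson process with intensity measure $\nu$ [24]. The exponential formula is
$$\mathbb Ee^{\sum_j\varphi(t_j)}=e^{\int(e^\varphi-1)d\nu}.$$
The Mecke formula is
$$\mathbb E\sum_{t\in\Pi}\varphi(t,\Pi)=\int\mathbb E\varphi(t,\Pi\cup\{t\})\,\nu(dt).$$

### A. Key Lemmas

#### 1) Random directional constraints

Let $z_1,\dots,z_K$ be distinct points of the unit disc $\mathbb D$, and let $u_1,\dots,u_K$ be unit vectors in $\mathbb R^m$. Write
$$b_j(z)=\frac{z-z_j}{1-\bar z_jz},\qquad d(z,w)=\frac{|z-w|}{|1-\bar wz|}.$$
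The function $d$ is the pseudohyperbolic metric. Starting from $B_0=I$, put
$$B_j=B_{j-1}(I-E_j+b_jE_j),$$
where $E_j$ is the orthogonal projection onto the line through $B_{j-1}(z_j)^*u_j$. The matrix function $B=B_K$ is analytic on the closed disc and unitary on the circle. It satisfies
$$\|B\|\le1,\qquad \det B=b:=\prod_jb_j,\qquad u_j^TB(z_j)=0.\tag{6}$$
It is real on $(-1,1)$ if all $z_j$ are real.

By (6), $\|B\|\ge|b|^{1/m}$. For random directions this is nearly an equality.

**Lemma 1 (Isotropy).** *Let $\kappa\ge\max\{K,2\}$ and $\delta=\exp(-\kappa^{1/3})$. Suppose that the first $K-K_0$ points have mutual distances $d>2\delta$. Let the $u_j$ be independent, with densities at most $C_0$ on the sphere. With probability at least $1-\exp(-\kappa^{4/3})$, for all $z\in\mathbb D$ and $3\delta\le r\le1$,*
$$\log\|B(z)\|\le\frac1m\sum_{j\le K}\log\big(d(z,z_j)+r\big)+K_0\log\frac1r+C\kappa^{5/6},$$
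*where $C$ depends only on $m$ and $C_0$.*

*Proof.* See Appendix A. ∎

#### 2) The least favorable profile

Let $\langle\cdot\rangle$ denote the mean over the unit circle.

**Lemma 2 (Exponential moments of potentials).** *Let $\omega$ be a probability measure on the unit circle, $0<\varrho<1$, $|\xi_0|=1$ and $\upsilon\in\mathbb R$. Put*
$$G(\zeta)=\upsilon+\int\log|1-\varrho\zeta\bar\xi|\,\omega(d\xi)-\log|1-\zeta\bar\xi_0|,$$
*so that $\langle G\rangle=\upsilon$.*

*(a) If $G\ge0$ and $0<a<1$, then $\langle e^{aG}-1\rangle\le a\Lambda(a)\,\upsilon e^{a\upsilon}$.*

*(b) If $0<a<1/2$, then $\langle e^{aG}\rangle\le e^{a\upsilon}/\cos\pi a$.*

*Proof.* On $\mathbb D$ put
$$F(z)=\upsilon+\int\log\frac{1-\varrho z\bar\xi}{1-z\bar\xi_0}\,\omega(d\xi),\qquad F(0)=\upsilon.$$
Then $\operatorname{Re}F$ is the Poisson integral of $G$. Each Möbius map under the logarithm sends $\mathbb D$ onto a half-plane that omits $0$. Its argument therefore stays in an open interval of length $\pi$. Averaging over $\xi$ gives a number $y_0$ with $|\operatorname{Im}F-y_0|<\pi/2$. In particular, $|\operatorname{Im}F|<\pi$.

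For (b), we have $\operatorname{Re}e^{aF}\ge e^{a\operatorname{Re}F}\cos\pi a$. Average over circles of radius $r\uparrow1$ and apply Fatou's lemma.

For (a), let $\Psi(s)=\operatorname{sign}(s)(e^{a|s|}-1)$. For $|y|<\pi/2$ let $V_y$ have the symmetric density
$$\frac{\cos y\,\cosh s}{\pi(\sinh^2s+\cos^2y)}.$$
This is the sum of the Poisson kernels of the two edges of the strip $|y|<\pi/2$. Hence $h(x+iy)=\mathbb E\Psi(x+V_y)$ is harmonic there.

Let $x\ge0$. The function $s\mapsto\Psi(x+s)+\Psi(x-s)$ is nondecreasing for $s\ge0$, so $h(x+iy)\ge\Psi(x)$. Next,
$$\mathbb P\{|V_y|>s\}=\frac2\pi\arctan\frac{\cos y}{\sinh s}$$
is largest at $y=0$, so $\mathbb Ee^{a|V_y|}\le\mathbb Ee^{a|V_0|}=\Lambda(a)$. Since $\mathbb E\Psi(V_y)=0$ and $\Psi'(s)=ae^{a|s|}$, it follows that
$$h(x+iy)\le a\Lambda(a)xe^{ax}.$$

Now $\operatorname{Re}F\ge0$, and the mean value property gives
$$\langle\Psi(\operatorname{Re}F(r\,\cdot))\rangle\le\langle h(F(r\,\cdot)-iy_0)\rangle=h(\upsilon-iy_0)\le a\Lambda(a)\upsilon e^{a\upsilon}.$$
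Fatou's lemma completes the proof. ∎

#### 3) From Fisher information to every estimator

**Lemma 3 (Regularized information bound).** *Let $x\in\mathbb R^k$ have a density $\mathsf p$ whose partial derivatives are measures of total mass at most $V$. Let $Y=F(x)+\sigma W$, where $W$ is an independent standard Gaussian vector, $F$ is smooth and $\mathbb E\|DF\|<\infty$. Let $J(x)$ be a matrix of polynomials of degree at most $D$, with $\mathbb E\|DF-J\|\le s$ for some $s>0$. Put*
$$\mathsf R=(I+s^{-2}J^TJ)^{-1}.$$
*Then for every $j\le k$, every $\lambda>0$, and every list $\widehat S(Y)$ of at most $M_0$ real numbers,*
$$\mathbb E\big[\mathsf R_{jj}(x)\,\mathbf 1\{\operatorname{dist}(x_j,\widehat S)\le\lambda\}\big]\le2\lambda M_0\big\{(1+4kD)V+2s/\sigma\big\}.$$

*Proof.* Put $h=\mathsf Re_j$. Then $|h|\le1$ and $|Jh|\le s$, so $\mathbb E|DF\,h|\le2s$.

Along a coordinate line, each $h_i$ is a rational function of degree at most $2kD$ with values in $[-1,1]$. Unless it is constant, it takes each value at most $2kD$ times. Its variation is therefore at most $4kD$. On almost every such line, $\sup\mathsf p\le\operatorname{Var}\mathsf p$, and hence
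$$\operatorname{Var}(\mathsf ph_i)\le(1+4kD)\operatorname{Var}\mathsf p.$$
Integrate by parts on these lines and use the slicing formula for functions of bounded variation [25]. For every bounded $C^1$ function $\phi$ with $\mathbb E|\nabla\phi|<\infty$, this gives
$$|\mathbb E[h\cdot\nabla\phi]|\le(1+4kD)V\sup|\phi|.\tag{7}$$

Choose a smooth nondecreasing $\varphi_0$ with $|\varphi_0|\le2$, bounded derivative, and $\varphi_0'=1$ on $[-1,1]$. Put
$$\varphi(t,y)=\sum_{\xi\in\widehat S(y)}\varphi_0\Big(\frac{t-\xi}\lambda\Big),\qquad \phi(x)=\mathbb E_W\varphi(x_j,F(x)+\sigma W).$$
Differentiating the Gaussian density gives
$$h\cdot\nabla\phi=\mathsf R_{jj}\,\mathbb E_W\partial_t\varphi+\sigma^{-1}\mathbb E_W[\varphi\,\langle W,DF\,h\rangle].$$
Here $|\varphi|\le2M_0$ and $\partial_t\varphi\ge\lambda^{-1}\mathbf 1\{\operatorname{dist}(t,\widehat S)\le\lambda\}$. The last term has mean modulus at most $4M_0s/\sigma$. Now apply (7). ∎

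### B. Analysis for the Source Model

#### 1) Annihilating filters

The next lemma supplies a scalar filter that nearly vanishes at every source, and a matrix filter that is nearly orthogonal to every coefficient. One random function $Z$ controls the size of both. We write $e(t)=e^{2\pi it/T}$.

**Lemma 4 (Local filters).** *Let $0<a<1$ satisfy $\rho\Lambda(a)<\rho_c$, and let $\varepsilon>0$. There are constants $A$ and $\beta'<\rho_c$ such that the following holds for small $\sigma$, with $T=AL$. There is a function*
$$Z(x)=Z_0-\sum_{|t_j|<T/2}\log|e(x)-e(t_j)|,\qquad 0\le x\le1,$$
*where $Z_0$ depends only on the locations, with these properties.*

*(i) For $x\in[0,1]$ and $s\le L$,*
$$\mathbb P\{Z(x)>s\}\le e^{-as+\varepsilon L}.$$
*Adding a source at $t\in[0,1]$ increases $Z(x)$ by at most $\log(T/|x-t|)+C$.*

*(ii) With probability $1-O(\sigma)$, there are a trigonometric polynomial $f$ of degree at most $\beta'n/2$ and an $m\times m$ matrix $H$ of trigonometric polynomials of degree at most $\beta'n/(2m)$. They do not depend on the noise, have $L^2(\mathbb T)$ norms at most $L$, and satisfy*
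$$\sum_j|c_j||f(t_j)|\le\sigma^8,\qquad |f(x)|\ge\tfrac12e^{-Z(x)}-\sigma^8\quad(0\le x\le1),$$
$$\sum_j|c_j^TH(t_j)|\le\sigma^8,\qquad |\det H(0)|\ge e^{-Z(0)}-\sigma^8.$$

*Proof.* See Appendix B. ∎

Since $1-\rho_c=\rho_c/m$, we have $f\in\mathcal P_{N_1}$, and the entries of $H$ lie in $\mathcal P_{N_2}$. This explains the split of the band in (4).

#### 2) Accuracy of the Capon set

Call a cell $[k,k+1]$ *$(\theta,\lambda)$-good* if every source in the cell lies in $\widehat S_\theta$, and every point of $\widehat S_\theta$ in the cell is within $\lambda$ of a source in the cell.

**Proposition 1 (Failure probability of a cell).** *Let $a$ and $\varepsilon$ be as in Lemma 4. Uniformly over $\sigma\le\theta\le\sigma^{\rho_c}$ and $0<\lambda\le1$,*
$$\mathbb P\{[0,1]\text{ is not }(\theta,\lambda)\text{-good}\}\lesssim\sigma^{-\varepsilon}\big\{(\sigma/\theta)^{ma}+(\theta/\lambda)^a\big\}.$$

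*Proof.* The right side is at least $\sigma$, so events of probability $O(\sigma)$ can be discarded.

A centered Gaussian vector $\Xi$ in a Hilbert space satisfies $\|\Xi\|^2\le L^2\mathbb E\|\Xi\|^2$ outside such an event. We apply this conditionally on the sources. For fixed scalar $f$ and vector $h$, note that
$$\mathbb E\|fW\|^2=m\|f\|^2,\qquad \mathbb E\|h^TW\|^2=\|h\|^2.$$

*False alarms.* Take $f$ from Lemma 4. As $N_1+N_2=N$,
$$P_{N_2}(fY)=P_{N_2}(f\mu)+\sigma P_{N_2}(fW).$$
The first term has norm at most $\sigma^8$, since $\|P_{N_2}\delta_t\|\le1$. Hence $Q(f)\lesssim1$, and $|f(x)|\lesssim\mathsf M(x)$. Every $x\in\widehat S_\theta\cap[0,1]$ therefore satisfies
$$Z(x)>s_*:=\log(1/\theta)-C\log L.$$

Suppose that such an $x$ is farther than $\lambda$ from all sources in the cell. The function $Z$ is convex between consecutive sources. It therefore exceeds $s_*$ at $0$, at $1$, or at a point $t\pm\lambda\in[0,1]$ with $t\in\Pi\cap[0,1]$. By Lemma 4(i) and the Mecke formula, this has probability at most
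$$2e^{-as_*+\varepsilon L}+2\rho\,e^{-a\{s_*-\log(T/\lambda)-C\}+\varepsilon L}\lesssim\sigma^{-\varepsilon}(\theta/\lambda)^a.$$

*Misses.* By stationarity and the Mecke formula, it suffices to add an independent source $(0,c_0)$ and to bound $\mathbb P\{\mathsf M(0)>\theta\}$. Build $H$ from the other sources. Choose a unit vector $y$ with $|c_0^TH(0)y|=|c_0^TH(0)|$, and put $h=Hy$.

For every $g\in\mathcal P_{N_1}$ we have $gh\in\mathcal P_N^m$, so
$$\int h^TP_{N_2}(gY)\,dt=g(0)c_0^Th(0)+\sum_{j\ne0}g(t_j)c_j^Th(t_j)+\sigma\int g\,h^TW\,dt.$$
The left side has modulus at most $\sigma\|h\|\sqrt{Q(g)}$. Since $\|g\|_\infty\le\|g\|\le\sqrt{Q(g)}$, the last two terms are $\lesssim\sigma\sqrt{Q(g)}$. Maximizing over $g$ gives
$$\mathsf M(0)\,|c_0^TH(0)|\lesssim\sigma.$$
A miss thus requires $|c_0^TH(0)|\lesssim\sigma/\theta$.

The set $\{c\in\mathbb R^m:|c^TH(0)|\le r\}$ has volume at most $Cr^m/|\det H(0)|$. This follows from $\det\operatorname{Re}(HH^*)\ge\det(HH^*)$, a consequence of the concavity of $\log\det$. As $p$ is bounded, the conditional probability of this requirement is at most
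$$\min\{1,e^{Z(0)-s_0}\},\qquad e^{-s_0}=L^C(\sigma/\theta)^m.$$
Here $s_0\le L$, because $(\sigma/\theta)^m\ge\sigma^{\rho_c}$. In particular the bound is trivial when $Z(0)>L$, and otherwise $|\det H(0)|\ge e^{-Z(0)}/2$. Finally, Lemma 4(i) gives
$$\mathbb E\min\{1,e^{Z(0)-s_0}\}=\int_{-\infty}^{s_0}e^{s-s_0}\,\mathbb P\{Z(0)>s\}\,ds\le\frac{e^{-as_0+\varepsilon L}}{1-a}.\qquad∎$$

#### 3) Unresolved windows

**Proposition 2 (A source that no estimator locates).** *Let $0\le\gamma<1$ and $\varepsilon>0$. There is a constant $A_1$ such that, for small $\sigma$ and every list $\widehat S(Y)$ of at most $L^5$ real numbers, the following event has probability at least $\sigma^{(1-\gamma)\alpha+\varepsilon}$. The sources in $[-A_1L-2,A_1L+2]$ are $L^{-2}$-separated, and some source in $[-A_1L,A_1L]$ is farther than $\sigma^{\gamma+\varepsilon}$ from $\widehat S$.*

*Proof.* See Appendix C. ∎

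### C. Closing the Two Risk Bounds

*Upper bounds.* For $\rho\ge\rho_c$ they are trivial, since $\widehat\tau\le L^2$ and $\mathbb P\{\tau>t\}\le e^{-\rho t}$. Let $\rho<\rho_c$ and $0<a<\alpha/\rho_c$.

Suppose that $\tau\le L^2$ and that the cells with $-1\le k\le L^2$ are all $(\theta,\lambda)$-good. Then $\tau\in\widehat S_\theta$, so $\widehat\tau\le\tau$. Also $\widehat\tau$ is within $\lambda$ of a source in a cell with $k\ge0$, so $\tau\le\widehat\tau+\lambda$. In the same way, $0\le\Delta-\widehat\Delta\le\lambda$. Proposition 1 and stationarity give
$$\mathbb P\{|\widehat X-X|>\lambda\}\lesssim\sigma^{-\varepsilon}\big\{(\sigma/\theta)^{ma}+(\theta/\lambda)^a\big\}.\tag{8}$$

For $\lambda=\sigma^\gamma$ and the threshold of Theorem 2, both terms in braces equal $\sigma^{(1-\gamma)a\rho_c}$. For $\theta=\sigma^{\rho_c}$, the right side of (8) is at most $2\sigma^{a\rho_c-\varepsilon}\lambda^{-a}$. Hence
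$$\mathbb E|\widehat X-X|^2\le\int_0^12\lambda\,\mathbb P\{|\widehat X-X|>\lambda\}\,d\lambda+L^4\,\mathbb P\{|\widehat X-X|>1\}+\mathbb E[\tau^2;\tau>L^2]\lesssim\sigma^{a\rho_c-\varepsilon}.$$
Let $a\uparrow\alpha/\rho_c$ and $\varepsilon\downarrow0$.

*Lower bounds.* Let $\widehat X$ be any estimator. For each point $x$ of the grid $L^{-3}\mathbb Z\cap[-A_1L-1,A_1L+1]$, let $X_x$ and $\widehat X_x$ be the target and the estimate after the origin is moved to $x$. Take $\widehat S=\{x+\widehat X_x\}$, a list of at most $L^5$ points.

On the event of Proposition 2, each source $t\in[-A_1L,A_1L]$ equals $x+X_x$, where $x$ is the last grid point not exceeding $t$. This holds for both targets. Stationarity and a union bound give
$$\mathbb P\{|\widehat X-X|>\sigma^{\gamma+\varepsilon}\}\ge L^{-5}\sigma^{(1-\gamma)\alpha+\varepsilon}.$$
Taking $\gamma=0$ gives $R_X\ge L^{-5}\sigma^{\alpha+3\varepsilon}$. Replacing $\gamma$ by $\gamma-\varepsilon$ gives the lower bound of Theorem 2. This proves both theorems. ∎

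*Proof of Corollary 1.* The filtered data can be simulated from (1) by multiplying by $\Phi$ and adding noise. The lower bounds follow.

For the upper bounds, fix $a$ and $\varepsilon$, and choose $\eta>0$ with $(1-\eta)\rho_c>\beta'$. Put $N'=\lfloor(1-\eta)N\rfloor$. Dividing by $\Phi$ and adding noise produces $P_{N'}Y$ for the model (1) at noise level $C\sigma$. Use (4) with $N'$ in place of $N$. The filters of Lemma 4 lie in the two smaller spaces, so the proofs of Proposition 1 and (8) apply unchanged. ∎

## VI. Discussion

For randomly placed sources, one explicit function gives the exponent of the MMSE and of the error probability at every polynomial scale. The coefficients enter only through their dimension $m$, and a classical spectral estimator attains the optimum.

Several questions are not settled here. First, the theorems leave a factor $\sigma^{o(1)}$ undetermined. For $\rho\ge\rho_c$ they exclude every polynomial rate, but do not decide whether the risk tends to zero. Second, the Poisson law enters through the cost of a density profile. Repulsive processes have a different cost and need a different extremal inequality. Third, the mechanism is one-dimensional. In the plane, a fixed density excess on a region of diameter $\log(1/\sigma)$ is less likely than any power of $\sigma$, so other configurations should govern the risk.

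## Appendix A: Proof of Lemma 1

The last $K_0$ factors of $B$ are contractions, and $\log(d+r)\ge\log r$. It therefore suffices to treat $K_0=0$ and $r=3\delta$.

Let $k_w(z)=\sqrt{1-|w|^2}/(1-\bar wz)$ be the normalized kernel of the Hardy space $H^2$, and put $\mathcal G=-\log d$. For a list of points $z_j$ and unit vectors $v_j\in\mathbb C^m$, let
$$\Gamma=\Big\|\bigwedge_jv_jk_{z_j}\Big\|^2$$
be the Gram determinant of the vectors $v_jk_{z_j}$ in $H^2(\mathbb C^m)$.

An *assignment* $\iota$ gives each point a coordinate direction $\iota(j)\in\{1,\dots,m\}$. Write $\Theta_\iota=\bigwedge_je_{\iota(j)}k_{z_j}$. Cauchy's determinant formula gives
$$\log\|\Theta_\iota\|^2=-\sum_{i\ne j,\ \iota(i)=\iota(j)}\mathcal G(z_i,z_j).\tag{A.1}$$
Let $\Gamma_K$ be the determinant for the original list $(z_j,u_j)$, and put $\mathcal E=\sum_{i\ne j}\mathcal G(z_i,z_j)$.

*Step 1: a lower bound for random directions.* Averaging (A.1) over all assignments shows that some $\iota$ has $\log\|\Theta_\iota\|^2\ge-\mathcal E/m$. The scalar
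$$\mathcal L=\Big\langle\bigwedge_ju_jk_{z_j},\ \Theta_\iota/\|\Theta_\iota\|\Big\rangle$$
is multilinear in the $u_j$. One of its coefficients is $\|\Theta_\iota\|$, and $|\mathcal L|^2\le\Gamma_K$.

For $v\in\mathbb C^m$, the density bound gives $\mathbb E|u_j^Tv|^{-1/2}\le C|v|^{-1/2}$, as one sees by using the larger of $\operatorname{Re}v$ and $\operatorname{Im}v$. Integrating one $u_j$ at a time yields
$$\mathbb E|\mathcal L|^{-1/2}\le C^K\|\Theta_\iota\|^{-1/2}.$$
By Markov's inequality, with probability at least $1-\exp(-\kappa^{4/3})$,
$$\log\Gamma_K\ge-\mathcal E/m-C\kappa^{4/3}.\tag{A.2}$$
The rest of the proof is deterministic.

*Step 2: an upper bound for every list.* Let $\omega_z$ be the image of the uniform law on $\{|\zeta|=\delta\}$ under an automorphism of $\mathbb D$ that takes $0$ to $z$. Then
$$\int\mathcal G(w,\cdot)\,d\omega_z=-\log\max\{d(w,z),\delta\}.$$
Put $\mathcal G_\delta(z,w)=\iint\mathcal G\,d\omega_z\,d\omega_w$. This kernel is positive semidefinite, since Green energy is nonnegative [18]. It also satisfies
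$$0\le\mathcal G_\delta\le\mathcal G,\qquad \mathcal G_\delta(z,z)=\kappa^{1/3},\qquad \mathcal G_\delta(z,w)\ge-\log\big(d(z,w)+2\delta\big),$$
and $\mathcal G_\delta=\mathcal G$ when $d>2\delta$.

Consider any list of $K'$ points and unit vectors. Expanding the wedge product in coordinates gives $\Gamma\le m^{K'}\max_\iota\|\Theta_\iota\|^2$. By Cauchy–Schwarz, the $\mathcal G_\delta$-energies of the $m$ classes of an assignment add up to at least $1/m$ times the energy of the whole list. Hence (A.1) gives
$$\log\Gamma\le K'(\log m+\kappa^{1/3})-\frac1m\sum_{i,j\le K'}\mathcal G_\delta(z_i,z_j).\tag{A.3}$$

*Step 3: adding test points.* Fix $z$ with $B(z)\ne0$. Choose unit vectors $v,y$ such that $\varphi=v^*By$ satisfies $|\varphi(z)|=\|B(z)\|$. Add to the original list $k=\lceil\sqrt\kappa\rceil$ independent points $w_i\sim\omega_z$, each with the vector $v$. Call the new determinant $\Gamma_{K+k}$.

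By (6), the space $\{Byg:g\in H^2\}$ is an isometric copy of $H^2$ that is orthogonal to all $u_jk_{z_j}$. The projection of $vk_w$ onto it is $\overline{\varphi(w)}Byk_w$. Projection cannot increase a Gram determinant, so
$$\frac{\Gamma_{K+k}}{\Gamma_K}\ge\prod_i|\varphi(w_i)|^2\prod_{i\ne i'}d(w_i,w_{i'}).$$
Since $\log|\varphi|$ is subharmonic and $\mathbb E\log d(w_i,w_{i'})=-\kappa^{1/3}$,
$$\mathbb E\log\Gamma_{K+k}\ge\log\Gamma_K+2k\log\|B(z)\|-k^2\kappa^{1/3}.$$
On the other hand, (A.3) and $d(w_i,z_j)\le d(z,z_j)+\delta$ give
$$\log\Gamma_{K+k}\le C\kappa^{4/3}-\frac{\mathcal E}m+\frac{2k}m\sum_j\log\big(d(z,z_j)+3\delta\big).$$
Combine these two bounds with (A.2) and divide by $2k$. ∎

## Appendix B: Proof of Lemma 4

*Step 1: constants.* Choose $\beta$ with $\rho\Lambda(a)<\beta<\rho_c$, and $\upsilon_0>0$ with $\rho\Lambda(a)e^{a\upsilon_0}\le\beta$. Since $\rho<\beta$, there is a small $a'\in(0,1/2)$ with
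$$c_1:=a'\beta\upsilon_0-\rho\Big(\frac{e^{a'\upsilon_0}}{\cos\pi a'}-1\Big)>0.$$
Put $\nu=(\rho_c-\beta)/(3m)$ and $\beta'=\beta+2m\nu<\rho_c$.

Let $t_1,\dots,t_K$ be the sources in $(-T/2,T/2)$. Take $A$ so large that
$$c_1A\ge1,\qquad \nu A\ge20,\qquad \mathbb P\{K>\beta T\}\le\sigma.$$
Finally, choose $0<\eta\le\nu$ with $6m\eta A\le\varepsilon/2$.

Put $\varrho=1-\eta$ and $\ell(t)=\log|1-\varrho e(t)|$. This even function has mean zero over a period. Its supremum norm and its variation over a period are at most $C_\eta$, and it is $C_\eta/T$-Lipschitz. From $|1-\varrho e|^2=\eta^2+\varrho|1-e|^2$ we obtain
$$|1-e(t)|\le\varrho^{-1/2}e^{\ell(t)},\qquad |1-e(t)|+\eta^2\le(1+2\eta)e^{\ell(t)}.\tag{B.1}$$

*Step 2: the function $Z$ and its tail.* For a probability measure $\omega$ on $\mathbb R/T\mathbb Z$, put $\varphi_\omega=\ell*\omega$. After rescaling by $T$, these functions form a bounded equicontinuous family that does not depend on $T$. Choose from it an $\eta$-net $\varphi_1,\dots,\varphi_J$ in the supremum norm, with $J$ depending only on $\eta$. Define
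$$\upsilon_i=\min\big\{\upsilon_0,\ \eta-\min_t(\varphi_i-\ell)(t)\big\},\qquad G_{i,x}(t)=\upsilon_i+\varphi_i(t)-\log|e(x)-e(t)|,$$
$$Z(x)=\max_i\Big\{\sum_{j\le K}G_{i,x}(t_j)-\beta T\upsilon_i\Big\}+6m\eta T.$$
This function has the stated form. The effect of an added source follows from $\varphi_i\le\log2$ and $\upsilon_i\le\upsilon_0$.

Each $G_{i,x}$ is a potential of the kind in Lemma 2, with mean $\upsilon_i>0$. Let $\Sigma_i$ denote the expression in braces.

Suppose first that $\upsilon_i<\upsilon_0$. Then, by (B.1), for $x\in[0,1]$ and large $T$,
$$G_{i,x}(t)\ge\eta+\ell(t)-\log|1-e(x-t)|\ge\eta+\tfrac12\log\varrho-C_\eta/T\ge0.$$
The exponential formula and Lemma 2(a) give
$$\mathbb Ee^{a\Sigma_i}\le\exp\big\{aT\upsilon_i(\rho\Lambda(a)e^{a\upsilon_i}-\beta)\big\}\le1.$$
If instead $\upsilon_i=\upsilon_0$, Lemma 2(b) gives $\mathbb Ee^{a'\Sigma_i}\le e^{-c_1T}\le e^{-L}$.

In both cases, Markov's inequality gives
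$$\mathbb P\{\Sigma_i+6m\eta T>s\}\le e^{-as+\varepsilon L/2},\qquad 0\le s\le L.$$
A union bound over the net proves (i). For $s<0$ the claim is trivial.

*Step 3: the optimal additional zeros.* Assume $K\le\beta T$, and put $D=\beta T-K$. For a probability measure $\chi$ on $\mathbb R/T\mathbb Z$, let
$$U(x)=\sum_j\ell(x-t_j)+D\varphi_\chi(x).$$
The expression $\int U\,d\omega-U(0)$ is continuous and affine in each of $\chi$ and $\omega$. By the minimax theorem, some $\chi$ satisfies
$$\max U-U(0)=\max_\omega\Big\{\sum_j(\varphi_\omega-\ell)(t_j)+D\min(\varphi_\omega-\ell)\Big\}.$$
Passing to the net bounds the right side by
$$\max_i\Big\{\sum_j(\varphi_i-\ell)(t_j)-D\upsilon_i\Big\}+2\eta T.$$
Substituting the definitions of $U(0)$ and $Z$ gives
$$D\varphi_\chi(0)+\sum_j\log|e(x)-e(t_j)|-\max U\ge-Z(x)+4m\eta T.\tag{B.2}$$

Let $q\in\{1,m\}$. Place $\lfloor D/q\rfloor$ points $s_i$ at equally spaced quantiles of $\chi$, and put $g(x)=\prod_i(1-\varrho e(x-s_i))$. Since $\ell$ has bounded variation,
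$$\Big|\log|g(x)|-\frac Dq\varphi_\chi(x)\Big|\le C_\eta\qquad\text{for all }x.\tag{B.3}$$

*Step 4: the directional constraints.* Apply Lemma 1 in dimension $q$, with
$$z_j=e(t_j)/T,\qquad \kappa=\lceil T\rceil,\qquad r=\eta^2/T.$$
Take $u_j=1$ if $q=1$, and $u_j=c_j/|c_j|$ otherwise. These directions have a bounded density by Assumption 1.

To meet the separation hypothesis, list the points in random order. Move to the end each point that lies within $T^2\delta$ of an earlier one on $\mathbb R/T\mathbb Z$. The remaining points have mutual distances $d>2\delta$. Given $K\le T$, each point is moved with conditional probability at most $2T^2\delta$. Hence
$$\mathbb P\{K_0\ge T^{3/4}\mid K\}\le2^T(2T^2\delta)^{T^{3/4}}\le\sigma.$$
Thus, outside an event of probability $O(\sigma)$, the two error terms of Lemma 1 are $o(T)$.

We have $d(e(x)/T,z_j)=T^{-1}|e(x)-e(t_j)|(1+O(T^{-2}))$. By (B.1), the matrix $B_*(x)=T^{K/q}B(e(x)/T)$ therefore satisfies
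$$\log\|B_*(x)\|\le\frac1q\sum_j\ell(x-t_j)+2\eta T+o(T),\qquad |\det B_*(x)|=(1+o(1))\prod_j|e(x)-e(t_j)|.$$
Put
$$H_0(x)=\exp\big(-q^{-1}\max U-3\eta T\big)\,g(x)B_*(x).$$
Then $u_j^TH_0(t_j)=0$, and $\|H_0\|\le1$ on $\mathbb R$ by (B.3). For $x\in[0,1]$ we have $D|\varphi_\chi(x)-\varphi_\chi(0)|\le C_\eta$. Hence (B.2) and (B.3) give
$$|\det H_0(x)|\ge e^{-Z(x)},\qquad 0\le x\le1.$$

*Step 5: band limitation.* The Taylor coefficients of $B$ have norm at most one. Delete those of order above $K/q+\eta T$. Since $|g|\le2^T$ and $\max U\ge0$, this changes $H_0$ by at most $2^{T+1}T^{-\eta T}\le\sigma^{10}$. The result $H_1$ has frequencies in $[0,\beta/q+\eta]$.

With $k=\lceil10L\rceil+2$, put
$$w(t)=e^{-\pi i(\beta/q+\eta)t}\Big(\frac{\sin(\pi\nu t/k)}{\pi\nu t/k}\Big)^k.$$
Then $|w|\le1$, $w(0)=1$, and $|w|\ge1/2$ on $[0,1]$. The condition $\nu A\ge20$ gives
$$|w(t)|\le\sigma^{10}\Big(\frac T{2|t|}\Big)^2,\qquad |t|\ge T/2.$$
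The spectrum of $wH_1$ lies in $[-\beta'/(2q),\beta'/(2q)]$. Its periodization modulo $n$ is therefore a trigonometric polynomial of degree at most $\beta'n/(2q)$. On $[-n/2,n/2)$ this periodization equals
$$w(t)H_0(t)\mathbf 1\{|t|<T/2\}+O\Big(\frac{\sigma^{10}T^2}{T^2+t^2}\Big).$$
Call it $f$ for $q=1$ and $H$ for $q=m$.

The $L^2$ norms are $O(\sqrt T)$, and the lower bounds in (ii) follow from Step 4. Each of the two sums in (ii) is at most
$$C\sigma^{10}\sum_j\frac{|c_j|T^2}{T^2+t_j^2}.$$
This quantity has mean $O(\sigma^{10}T)$, so Markov's inequality completes the proof. ∎

## Appendix C: Proof of Proposition 2

*Step 1: a tilted prior.* On $(-1,1)$ put
$$G(x)=\log\frac{1+\sqrt{1-x^2}}{|x|}.$$
The set $\{G>s\}$ has length $2/\cosh s$. Hence
$$\int G=\pi,\qquad \int(e^{aG}-1)=\pi a\Lambda(a).$$
For a positive function $u$ on $I=[-\vartheta,\vartheta]$, define its gain and its cost by
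$$\mathfrak g=\frac1{\rho_c}\int_IGu-\pi,\qquad \mathfrak c=\int_I\Big(u\log\frac u\rho-u+\rho\Big).$$

Let $0<a<1$ satisfy $\rho\Lambda(a)\ge\rho_c$. For $\vartheta=1$ and $u=\rho e^{aG}$,
$$0<\mathfrak c=a\int Gu-\pi a\rho\Lambda(a)\le a\rho_c\,\mathfrak g.$$
We may take $a=\alpha/\rho_c$ if $\rho<\rho_c$, and $a$ arbitrarily small otherwise. Now truncate $G$ in the exponent and take $\vartheta<1$ close to $1$. By monotone convergence, this gives a Lipschitz function $u\ge\rho$ with
$$\mathfrak g>0,\qquad \mathfrak c/\mathfrak g\le\alpha+\varepsilon/2.$$

Put
$$s=\sigma^{1-\gamma},\qquad S=\mathfrak g^{-1}\log(1/s),\qquad A_1=1/\mathfrak g,\qquad \eta=\varepsilon\mathfrak g/6.$$
Let $\widetilde{\mathbb P}$ be the law in which the intensity on $SI$ is changed to $u(t/S)$ and everything else is unchanged. By the law of large numbers, $\log(d\widetilde{\mathbb P}/d\mathbb P)=\mathfrak cS+o(S)$ in $\widetilde{\mathbb P}$-probability. An event of $\widetilde{\mathbb P}$-probability at least $1/2$ therefore has $\mathbb P$-probability at least
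$$e^{-\mathfrak cS-o(S)}\ge\sigma^{(1-\gamma)\alpha+\varepsilon}.$$
It suffices to show that the event of the proposition has $\widetilde{\mathbb P}$-probability tending to one.

*Step 2: typical properties of the window.* Let $\mathcal O=\mathbb C\setminus\{t\in\mathbb R:|t|\ge S\}$. The function
$$\zeta(z)=\frac{z/S}{1+\sqrt{1-z^2/S^2}}$$
maps $\mathcal O$ conformally onto $\mathbb D$, and $|\zeta(t)|=e^{-G(t/S)}$ for $|t|<S$.

Let $(t_j,c_j)$, $j\le K$, be the sources in $SI$, and put $z_j=\zeta(t_j)$. These points lie in a fixed compact subinterval of $(-1,1)$, and $d(z_i,z_j)$ is comparable to $|t_i-t_j|/S$. Form $B$ and $b$ as in (6), with $u_j=c_j/|c_j|$. For a small fixed $r>0$, put
$$\beta_j=\prod_{i\le K}\big(d(z_j,z_i)+r\big),\qquad \mathcal W_j=e^{-\pi\sqrt{S^2-t_j^2}}\,\beta_j^{-1/\rho_c},\qquad \mathcal W=\max_j\mathcal W_j.$$

If $r$ is small enough, the following hold with $\widetilde{\mathbb P}$-probability tending to one.

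(a) The sources in $[-A_1L-2,A_1L+2]$ are $L^{-2}$-separated. Moreover, $1\le K\le CS$ and $L^{-2}\le|c_j|\le L$ for all $j\le K$.

(b) $\|B(z)\|\le e^{o(S)}\prod_i(d(z,z_i)+r)^{1/m}$ for all $z\in\mathbb D$.

(c) $\prod_{i\ne j}d(z_j,z_i)\ge e^{-\eta S}\prod_{i\ne j}(d(z_j,z_i)+r)$ for every $j$.

(d) $\mathcal W\ge s^{-1}e^{-2\eta S}$.

Property (a) follows from first moments and the law of large numbers. Property (b) is Lemma 1 with $K_0=0$.

For (c), fix $t\in SI$. The exponential formula bounds the mean of $\prod_i(1+r/d(\zeta(t),z_i))^{1/2}$ by
$$\exp\Big(CS\int_0^2\{(1+Cr/x)^{1/2}-1\}\,dx\Big).$$
For small $r$ this is at most $e^{\eta S/4}$. By Markov's inequality and the Mecke formula, the expected number of indices violating (c) is at most $CSe^{-\eta S/4}$.

For (d), the law of large numbers gives
$$-\frac1S\sum_i\log(|z_i|+r)\to-\int_Iu\log(e^{-G}+r).$$
The limit exceeds $\int_IGu-\eta/2$ for small $r$. With probability tending to one, some source has $|t_j|\le\sqrt S$. For that source, $\log\beta_j=\sum_i\log(|z_i|+r)+O(\sqrt S)$. Hence $\log\mathcal W_j\ge S(\mathfrak g-\eta/\rho_c)$, and $1/\rho_c\le2$.

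*Step 3: a nearly invisible direction.* Assume (a)–(d). For a real unit vector $y$, define on $\mathcal O$
$$\mathcal C(z)=w(z)\,\frac{\operatorname{adj}B(\zeta(z))^Ty}{b(\zeta(z))^2},\qquad w(z)=\frac{e^{-\pi\sqrt{S^2-z^2}}}{\big(1+\sqrt{1-z^2/S^2}\big)^2}.$$
Since $b$ has a simple zero at $z_j$, the left kernel of $B(z_j)$ is the line through $u_j$. All rows of $\operatorname{adj}B(z_j)$ lie in this kernel. The principal part of $\mathcal C$ at $t_j$ therefore has the form
$$\frac{\dot c_j}{z-t_j}+\frac{\dot t_j\,c_j}{(z-t_j)^2},\qquad \dot c_j\in\mathbb R^m,\quad \dot t_j\in\mathbb R.$$
Let $v=(\dot t_j,\dot c_j)_{j\le K}$. Let $F$ map $(t_j,c_j)_{j\le K}$ to the noiseless samples of these sources.

The sum of the residues of $\mathcal C(z)e^{-2\pi i\xi z}$ is the derivative of $\sum_jc_je^{-2\pi i\xi t_j}$ in the direction $v$. Let $|\xi|\le1/2$. Since $\operatorname{Re}\sqrt{S^2-z^2}\ge|\operatorname{Im}z|$, the integrand is $O(|z|^{-2})$ at infinity. On both sides of the two slits, $B$ is unitary and $|\mathcal C(t)|=S^2/t^2$. Moving the contour to the slits bounds the sum of the residues by $2S/\pi$. Parseval's identity then gives
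$$|DF\,v|\le S.\tag{C.1}$$

We next bound $v$ from above. Consider the circle $|z-t_j|=L^{-3}$. By (a), each factor $d(\zeta(z),z_i)$ with $i\ne j$ differs from $d(z_j,z_i)$ by a relative amount $O(1/L)$. The factor with $i=j$ is at least $cL^{-4}$. Thus (b) and (c) give, on this circle,
$$\|B\|\le e^{o(S)}\beta_j^{1/m},\qquad |b|\ge e^{-\eta S-o(S)}\beta_j.$$
Also $\|\operatorname{adj}B\|\le\|B\|^{m-1}$ and $1+1/m=1/\rho_c$. Hence $|\mathcal C|\le e^{2\eta S+o(S)}\mathcal W_j$ on the circle. Cauchy's estimate and (a) give
$$|v|\le e^{2\eta S+o(S)}\mathcal W.\tag{C.2}$$

Now fix $j$ with $\mathcal W_j=\mathcal W$, and choose $y$ to attain the norm of $\operatorname{adj}B(z_j)^T$. Let primes denote derivatives with respect to $z$ at $t_j$. Jacobi's formula gives $|b'|\le m\|\operatorname{adj}B\|\,\|B'\|$. Cauchy's estimate gives $\|B'\|\le e^{o(S)}\beta_j^{1/m}$, and the product formula for $b$ gives $|b'|\le C\beta_j/r$. Therefore
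$$|\dot t_j|=\frac{|w(t_j)|\,\|\operatorname{adj}B(z_j)\|}{|c_j|\,|b'|^2}\ge\frac{|w(t_j)|}{m|c_j|\,\|B'\|\,|b'|}\ge e^{-o(S)}\mathcal W.\tag{C.3}$$

*Step 4: every estimator fails.* Under $\widetilde{\mathbb P}$, condition on $K\le CS$ and on all sources outside $SI$. The vector $x=(t_j,c_j)_{j\le K}$ then has a product density. Its partial derivatives have total mass $O(S)$, because $u$ is Lipschitz and $p$ has bounded variation.

Form $J$ from $DF$ by replacing each function of $t_j$ by its Taylor polynomial of degree $\lceil L^2\rceil$ at $0$. The $k$th derivative of the vector $(\psi_n(i-t))_i$ has norm at most $\pi^k$, and $|t_j|\le S=O(L)$. Hence
$$\|DF-J\|\le e^{-L^2}\sum_j(m+|c_j|).$$
The right side has mean at most $s$, and it is at most $s$ under (a). Lemma 3 therefore applies, with $\mathsf R=(I+s^{-2}J^TJ)^{-1}$.

Under (a)–(d), the bounds (C.1), (C.2) and (d) give
$$v^T\mathsf R^{-1}v\le3|v|^2+2S^2/s^2\le e^{4\eta S+o(S)}\mathcal W^2.$$
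Write $\mathsf R_{jj}$ for the diagonal entry that belongs to the coordinate $t_j$. For the index $j$ in (C.3), Cauchy–Schwarz gives
$$\mathsf R_{jj}\ge\frac{\dot t_j^2}{v^T\mathsf R^{-1}v}\ge e^{-5\eta S}.$$

Put $\lambda=\sigma^\gamma e^{-6\eta S}$, so that $\lambda\ge\sigma^{\gamma+\varepsilon}$ and $\lambda s/\sigma=e^{-6\eta S}$. Sum Lemma 3 over the location coordinates, and average over the conditioning. This gives
$$e^{-5\eta S}\,\widetilde{\mathbb P}\big\{\text{(a)–(d) hold, and }\operatorname{dist}(t_j,\widehat S)\le\lambda\text{ for all }j\le K\big\}\lesssim e^{-6\eta S}.$$
The probability on the left tends to zero, uniformly over $\widehat S$ and $n$. Hence, with $\widetilde{\mathbb P}$-probability tending to one, (a) holds and some source in $SI\subset[-A_1L,A_1L]$ is farther than $\lambda$ from $\widehat S$. Step 1 completes the proof. ∎
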